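\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage{framed}
\definecolor{shadecolor}{gray}{0.93}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}

\title{Beyond Factor Two for Additive Chores:\\
A $(1+\eps)$-EF$k$X Guarantee in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For indivisible chores with additive costs, neither EFX nor pairwise maximin share (PMMS) allocations need exist. The known guarantees of $2$-EFX and $4/3$-PMMS both follow from one fact: there is an allocation in which each agent has a single chore or envies nobody by more than a factor $2$. We show that this factor drops to $1+\eps$ once a single chore is replaced by a constant number of chores. For every $\eps>0$ there is $k=2^{O(\eps^{-4})}$, independent of the numbers of agents and chores, such that we can compute in polynomial time a complete allocation in which each agent has at most $k$ chores or envies nobody by more than a factor $1+\eps$. Hence the best factor for envy-freeness up to any $k$ chores (EF$k$X) tends to $1$ as $k$ grows. The previous bound was $2$ for every $k$. Agents with more than $k$ chores also obtain $(1+\eps/2)$-PMMS, and we show that this cannot be made exact for any $k$.
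\end{abstract}

\section{Introduction}

A set $M$ of $m$ indivisible chores is to be divided among $n$ agents with additive costs. Envy cannot always be avoided, so one asks how much of it must remain. Two strong requirements have been studied intensively~\cite{CKMPSW}. Under \emph{envy-freeness up to any chore} (EFX), an agent's envy must vanish whichever one of her chores is removed. Under the \emph{pairwise maximin share} (PMMS), an agent must do as well as she could by cutting the union of her bundle and another bundle in two and taking the worse part.

Both requirements can fail. He and Tao~\cite{HT} found additive instances with no EFX allocation, and Bei, Lin, Liu, Luan, and Tao~\cite{BLLLT} found one with no $1.102$-PMMS allocation. On the positive side, Garg and Murhekar~\cite{GM} proved that $2$-EFX allocations exist. Bei et al.\ obtained $4/3$-PMMS by isolating the following property: \emph{each agent has a single chore, or her cost is at most twice her cost for any other bundle.}

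The factor $2$ has persisted even for weaker requirements. \emph{Envy-freeness up to any $k$ chores} (EF$k$X) removes $k$ chores instead of one. For goods, the analogous notion can be approximated within a factor that tends to $1$ as $k$ grows~\cite{FK,AKMV}. For chores, to our knowledge, no factor below $2$ was known for any constant $k$ and arbitrarily many agents. The best polynomial-time factor was $2+1/k+\eps$~\cite{QFLLC}.

\begin{shaded}\noindent\textbf{Question 1.} \textit{Is the factor $2$ inherent to chores, or can envy be made arbitrarily small for every agent who receives more than a constant number of chores?}\end{shaded}

The difficulty is that an agent may hold thousands of negligible chores. Removing any $k$ of them changes nothing, so she must be almost envy-free outright. The known factor-$2$ arguments also start from a fixed point, which raises a second question.

\begin{shaded}\noindent\textbf{Question 2.} \textit{Can such an allocation be computed in polynomial time?}\end{shaded}

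\subsection{Our Results}

Call an allocation \emph{$(\alpha,k)$-envy-free}, or $(\alpha,k)$-EF, if each agent has at most $k$ chores or envies nobody by more than a factor $\alpha$. The property isolated by Bei et al.\ is $(2,1)$-EF.

\paragraph{Almost No Envy for Any Number of Agents.}
Our main theorem answers both questions.

\medskip\noindent\textbf{Result 1 (Theorem~\ref{thm:main}).}
\textit{For every $\eps\in(0,1]$ there is $k=2^{O(\eps^{-4})}$ such that every additive-chore instance has a complete $(1+\eps,k)$-EF allocation, and hence a $(1+\eps)$-EF$k$X allocation. It can be computed in time polynomial in the input size and $1/\eps$.}
\medskip

Thus the optimal EF$k$X factor is $1+O((\log k)^{-1/4})$, uniformly in $n$ and $m$. Every agent with more than $k$ chores also obtains $(1+\eps/2)$-PMMS. So the gap between $1.102$ and $4/3$ in~\cite{BLLLT} disappears if agents with boundedly many chores are exempted.

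The proof uses prices, but no fixed-point theorem. Its main new ingredient is a spreading lemma (Lemma~\ref{lem:spread}). At prices that approximately optimize a Nash-type product, almost all of the cheap chores of any small group can be handed to other agents, and each recipient pays only a little. Arbitrary equilibrium prices do not have this property.

\paragraph{Limits and Tight Rates.}
The error cannot be removed, even for PMMS.

\medskip\noindent\textbf{Result 2 (Theorems~\ref{thm:lower} and~\ref{thm:types}).}
\textit{For every $k$ there is an instance with two agent types in which every allocation gives some agent more than $k$ chores and a PMMS ratio of $1+\Omega(1/k)$. For any fixed number of agent types, this rate is optimal.}
\medskip

We do not improve the factors $2$ and $4/3$ for EFX and PMMS themselves. As EF$k$X permits, our theorem promises nothing further to an agent with at most $k$ chores. Our constant $k$ is also very large.

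\subsection{Related Work}

\paragraph{Approximate EFX and PMMS for Chores.}
Zhou and Wu~\cite{ZW} gave an $O(n^2)$-EFX algorithm. Garg, Murhekar, and Qin~\cite{GMQ} reached the existential factor $4$ using earning-restricted equilibria. The factor $2$~\cite{GM} and the $4/3$-PMMS theorem~\cite{BLLLT} build on Mahara's equilibrium~\cite{Mahara}. Qin et al.~\cite{QFLLC} and Murhekar~\cite{Murhekar} recently computed $(3+\eps)$-EFX allocations in polynomial time. The former paper also contains the EF$k$X bound quoted above and is the closest to ours. Sun, Chen, and Doan~\cite{SCD} compare PMMS with envy-based notions for chores.

\paragraph{EF$k$X for Goods.}
Akrami, Rezvan, and Seddighin~\cite{ARS} studied EF2X for restricted additive valuations. Filos-Ratsikas et al.~\cite{FK} gave approximation factors that tend to $1$ with $k$, and Amanatidis et al.~\cite{AKMV} improved them. Result~1 is a counterpart of these theorems for chores.

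\paragraph{Techniques We Borrow.}
Bogomolnaia et al.~\cite{BMSY} related competitive divisions of chores to critical points of the Nash product. Local optimization of such objectives computes approximate equilibria~\cite{BCM,CKMN}. Capping prices follows~\cite{GMQ}, and our rounding step is that of Budish et al.~\cite{BCKM}. Lemma~\ref{lem:swap} adapts the chore swap of~\cite{GM}. Theorem~\ref{thm:types} combines top-trading cycles~\cite{BSV} with a preliminary distribution of costly chores, in the spirit of~\cite{ZW}. Theorem~\ref{thm:lower} uses the padding argument of~\cite{BLLLT}.

\section{Preliminaries}

Let $N=\{1,\dots,n\}$ with $n\ge2$. Agent $i$ has a nonnegative additive cost function $c_i$. Agents with the same cost function have the same \emph{type}. An allocation $X=(X_i)_{i\in N}$ is a partition of $M$ into possibly empty bundles. Statements about running time assume rational costs written in binary.

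\paragraph{Envy.}
Let $\alpha\ge1$ and let $k$ be a positive integer. An allocation $X$ is \emph{$(\alpha,k)$-EF} if every agent $i$ satisfies
\[
|X_i|\le k\qquad\text{or}\qquad c_i(X_i)\le\alpha\,c_i(X_j)\ \text{ for all }j\in N.
\]
It is \emph{$\alpha$-EF$k$X} if $c_i(X_i\setminus Q)\le\alpha\,c_i(X_j)$ for all $i,j$ and all $Q\subseteq X_i$ with $|Q|=k$. We allow $Q$ to contain chores of cost zero, which is the stronger convention. Every $(\alpha,k)$-EF allocation is $\alpha$-EF$k$X.

\paragraph{PMMS.}
For $S\subseteq M$, let $\mu_i(S)=\min_{Q\subseteq S}\max\{c_i(Q),c_i(S\setminus Q)\}$. Agent $i$ obtains \emph{$\rho$-PMMS} if $c_i(X_i)\le\rho\,\mu_i(X_i\cup X_j)$ for all $j\ne i$. If $c_i(X_i)\le(1+\eps)c_i(X_j)$, then
\[
\mu_i(X_i\cup X_j)\ge\frac{c_i(X_i)+c_i(X_j)}2\ge\frac{2+\eps}{2+2\eps}\,c_i(X_i).
\]
So in a $(1+\eps,k)$-EF allocation, every agent with more than $k$ chores obtains $(1+\eps/2)$-PMMS.

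\section{Impossibility Results}

No factor below $1+1/k$ is possible for $(\alpha,k)$-EF. With $kn+1$ chores of unit cost, some agent has at least $k+1$ chores and another has at most $k$. The same rate is a lower bound for the weaker PMMS requirement.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. For every $k\ge1$ there is an instance with five agents of two types in which, under every allocation, some agent has more than $k$ chores and does not obtain $(1+c/k)$-PMMS.
\end{theorem}

\begin{proof}
Bei et al.~\cite[Appendix A.2]{BLLLT} give an instance $I$ with five agents of two types, a set $M$ of twelve chores, and positive integer costs, in which no allocation gives every agent exact PMMS. Put $W=1+\max_ic_i(M)$ and $q=\max\{12,k+1\}$. Add $5q-12$ dummy chores and define
\[
c_i'(S)=W|S|+c_i(S\cap M).
\]
Let $\mu_i'$ be the corresponding benchmark, and fix an allocation $X$. We find $i\ne j$ with $|X_i|>k$ and $\mu_i'(X_i\cup X_j)\le c_i'(X_i)-1$.

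If the bundles have unequal sizes, choose $i,j$ with $|X_i|=s\ge q+1$ and $|X_j|\le q-1$. Their union splits into two parts with at most $s-1$ chores each. Each part costs $i$ at most $W(s-1)+W-1\le c_i'(X_i)-1$.

Otherwise every bundle has $q$ chores. The restriction of $X$ to $M$ is not PMMS in $I$. So for some $i\ne j$, the set $(X_i\cup X_j)\cap M$ splits into two parts, each of $c_i$-cost at most $c_i(X_i\cap M)-1$. Both parts have at most $12\le q$ chores. Fill each to size $q$ with the dummy chores of $X_i\cup X_j$. Each part then has $c_i'$-cost at most $c_i'(X_i)-1$.

In both cases $0<\mu_i'(X_i\cup X_j)\le6qW$, so the PMMS ratio of $i$ is at least $1+1/(6qW)$. Since $q\le12k$, we may take $c=1/(73W)$.
\end{proof}

\section{Existence of \texorpdfstring{$(1+\eps)$-EF$k$X}{(1+eps)-EFkX} Allocations for Chores}

Fix $\eps\in(0,1]$ and define
\begin{equation}\label{eq:param}
\delta=\frac1{\lceil12/\eps\rceil},\qquad K=8\delta^{-2},\qquad H=40\delta^{-4},\qquad k=24K\,2^{H}.
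\end{equation}
Thus $12\delta\le\eps$, the numbers $K/2$, $H$ and $k$ are integers, and $k=2^{O(\eps^{-4})}$.

\begin{theorem}\label{thm:main}
With $k$ as in~\eqref{eq:param}, every additive-chore instance has a $(1+\eps,k)$-EF allocation. One can be computed in time polynomial in the input size and $1/\eps$.
\end{theorem}

\subsection{Proof Approach and Basic Observations}

\paragraph{Prices as a starting point.}
We rescale each agent's costs and price each chore at its lowest rescaled cost. Suppose that all bundles have about the same price, and that each agent holds chores that cost her about their price. Then there is almost no envy. Low-priced chores can be divided in this way. The trouble comes from the high-priced ones.

\paragraph{Why an arbitrary equilibrium is not enough.}
Suppose each agent has tiny chores of total price $1$, and one further chore of price $1/2$ remains. Its recipient should pass half of her tiny chores to other agents. But these chores may be prohibitively costly for everyone else. She cannot instead hand over the large chore as a bundle by itself, because that bundle would be envied.

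\paragraph{High-level idea.}
We minimize the product of the scaling factors while keeping the total capped price large. If an agent's tiny chores were very costly for nearly everyone else, raising her factor would raise their prices a great deal. We could then lower all factors and decrease the product. So near an optimum, her chores can be spread over many agents. This frees a few agents to take the high-priced chores, in bundles of bounded size.

A freed agent may retain a small remainder that nobody else can take. The next lemma disposes of such remainders.

\begin{lemma}[Completion by swaps]\label{lem:swap}
Let $B_1,\dots,B_n,R_1,\dots,R_n$ partition $M$, and let $L_1,\dots,L_n\ge0$ satisfy $c_i(B_j)\ge L_i$ for all $i,j\in N$. Suppose each agent $i$ satisfies one of the following:
\begin{enumerate}[label=\textup{(\Alph*)},nosep]
\item $R_i=\emptyset$ and $c_i(B_i)\le(1+\eps)L_i$;
\item $|B_i|\le k$ and $c_i(R_i)\le\eps L_i$.
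\end{enumerate}
Then a $(1+\eps,k)$-EF allocation can be computed in polynomial time.
\end{lemma}

\begin{proof}
Start from $(B_i)_{i\in N}$ and process the agents who do not satisfy (A), in any order. Agent $i$ chooses a current bundle of least cost to her, possibly her own. She exchanges bundles with its holder and then adds $R_i$ to the bundle she has obtained.

Bundles change hands and grow, but never shrink. In particular, each always costs $i$ at least $L_i$. We maintain two properties: every agent awaiting her turn holds at most $k$ chores, and the current partial allocation is $(1+\eps,k)$-EF. Both hold initially.

Consider the turn of $i$, and let $z\ge L_i$ be her cost for the chosen bundle. Her new cost is at most $z+\eps L_i\le(1+\eps)z$, and every bundle costs her at least $z$. Her exchange partner, if any, receives her old bundle, which has at most $k$ chores. Every other agent keeps her bundle, and none of her comparisons becomes worse. So both properties persist, and at the end all chores are allocated.
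\end{proof}

Spreading requires many agents. When there are few agents, or few types, a direct argument gives the optimal rate.

\begin{theorem}\label{thm:types}
If there are at most $t$ agent types, then for every integer $\ell\ge1$ a $(1+1/\ell,\,t\ell)$-EF allocation can be computed in polynomial time.
\end{theorem}

\begin{proof}
Start with $n$ empty bundles. For each type in turn, take the $n\ell$ remaining chores that are costliest for this type, or all remaining chores if there are fewer. Put at most $\ell$ of them into each bundle. Every bundle now has at most $t\ell$ chores. If a chore $e$ remains, then every bundle costs every agent $i$ at least $\ell\,c_i(e)$.

Assign the bundles arbitrarily, and add the remaining chores one at a time as follows. Let each agent point to the holder of a bundle of least cost to her. The pointers contain a cycle, possibly a loop. Give each agent on it the bundle she points to, and then give the next chore to one of these agents. The recipient envies by a factor of at most $1+1/\ell$, and the other agents on the cycle do not envy at all. Agents off the cycle keep their bundles, and no bundle shrinks. So the required property is preserved.
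\end{proof}

Let $M^+$ be the set of chores that have positive cost for every agent. Until Section~\ref{sec:general}, assume
\begin{equation}\label{eq:large}
n\ge2^H/\delta\qquad\text{and}\qquad|M^+|>nk.
\end{equation}

\subsection{A Balanced Starting Allocation}

For a vector $w$ of positive weights, define
\[
a_i(e)=w_ic_i(e),\qquad p_e=\min_{i\in N}a_i(e),\qquad F(w)=\sum_{e\in M}\min\{p_e,1\}.
\]
We extend $a_i$ and $p$ additively to sets, so $a_i(S)\ge p(S)$ for all $i$ and $S$. Call $w$ \emph{feasible} if $F(w)\ge nK$. Put $\kappa=\delta/(3K)$. An \emph{improvement} of $w$ is a feasible $w'$ with
\[
\prod_iw_i'\le\frac1{1+\kappa}\prod_iw_i.
\]
Each of our two main steps will either succeed or produce an improvement. We write $yw$ for the coordinatewise product of two vectors.

\begin{lemma}[Rescaling]\label{lem:rescale}
Let $y$ be a positive vector and let $\Delta>0$. If $F(yw)\ge nK+\Delta$, then $w'=\frac{nK}{nK+\Delta}\,yw$ is feasible and
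\[
\prod_i\frac{w_i'}{w_i}=\Bigl(1+\frac{\Delta}{nK}\Bigr)^{-n}\prod_iy_i.
\]
\end{lemma}

\begin{proof}
For $0<\sigma\le1$ we have $\min\{\sigma p,1\}\ge\sigma\min\{p,1\}$. Hence $F(\sigma yw)\ge\sigma F(yw)$, which gives feasibility. The product formula is immediate.
\end{proof}

\begin{lemma}[Balancing]\label{lem:balance}
Given a feasible $w$, we can find in polynomial time either an improvement, or a partition $S_1,\dots,S_n,P$ of $M$ and a number $\lambda\ge0$ such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\lambda\le p(S_i)\le\lambda+5$ for every $i$;
\item $a_i(e)\le(1+\delta)p_e$ for every $e\in S_i$;
\item $p_e>1/2$ for every $e\in P$;
\item $\lambda\le4K$ and $n(K-\lambda-5)\le|P|\le4nK$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F(w)>2nK$, then $w/2$ is an improvement. So assume $F(w)\le2nK$. Define
\[
M_0=\{e:p_e\le1/2\},\qquad M_1=\{e:1/2<p_e\le2\},\qquad N(e)=\{i:a_i(e)\le(1+\delta)p_e\}.
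\]
Each $N(e)$ is nonempty. Let $\mathcal X$ be the polytope of nonnegative matrices $x=(x_{ie})$, with columns indexed by $M_0\cup M_1$, that satisfy three conditions: $x_{ie}=0$ unless $i\in N(e)$; $\sum_ix_{ie}=1$ for $e\in M_0$; and $\sum_ix_{ie}\le1$ for $e\in M_1$. Write $\ell_i(x)=\sum_ep_ex_{ie}$, and let $\mathcal D=\{d\in[-1,1]^n:\sum_id_i=0\}$. By linear programming duality,
\[
v:=\min_{x\in\mathcal X}\max_{d\in\mathcal D}\sum_id_i\ell_i(x)=\max_{d\in\mathcal D}\min_{x\in\mathcal X}\sum_id_i\ell_i(x),
\]
and optimal $x$ and $d$ can be computed in polynomial time.

\medskip\noindent\textbf{Case 1: $v>1$.}
Take an optimal $d$ and put $d_e=\min_{i\in N(e)}d_i$. Evaluating the inner minimum gives
\begin{equation}\label{eq:dual}
\sum_{e\in M_0}p_ed_e+\sum_{e\in M_1}p_e\min\{d_e,0\}=v>1.
\end{equation}
Let $\gamma=\delta/3$ and $y_i=1+\gamma d_i$. Under the weights $yw$, every chore $e$ has price at least $(1+\gamma d_e)p_e$. Indeed, agents in $N(e)$ have $y_ia_i(e)\ge(1+\gamma d_e)p_e$, and all other agents have $y_ia_i(e)\ge(1-\gamma)(1+\delta)p_e\ge(1+\gamma)p_e$.

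Consequently, the term of $e$ in $F$ changes by at least $\gamma p_ed_e$ if $e\in M_0$, and by at least $\gamma p_e\min\{d_e,0\}$ if $e\in M_1$. It stays equal to $1$ if $p_e>2$. By~\eqref{eq:dual}, $F(yw)\ge nK+\gamma$. Also $\prod_iy_i\le1$ by the AM--GM inequality. Since $(1+\gamma/(nK))^n\ge1+\kappa$, Lemma~\ref{lem:rescale} gives an improvement.

\medskip\noindent\textbf{Case 2: $v\le1$.}
Take an optimal $x$. Choosing $d_i=1$, $d_j=-1$ and all other coordinates zero shows that $\ell_i(x)-\ell_j(x)\le1$ for all $i,j$.

Order the columns by nonincreasing price. Round $x$ to a $0/1$ matrix $\hat x$ so that every entry, every column sum and every prefix sum of every row becomes the floor or the ceiling of its old value. The row prefixes form one laminar family and the columns form another. So this is a network flow problem with integer bounds, and $\hat x$ exists and can be found in polynomial time~\cite{BCKM}. All these prices are at most $2$, so summation by parts gives $|\ell_i(\hat x)-\ell_i(x)|\le2$.

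Let $S_i=\{e:\hat x_{ie}=1\}$, let $P$ consist of the remaining chores, and let $\lambda=\min_ip(S_i)$. Then (i) and (ii) hold. Every chore of $M_0$ is assigned, which gives (iii). Finally,
\[
n\lambda\le\sum_ip(S_i)\le2F(w),\qquad|P|\le2F(w),\qquad F(w)\le n(\lambda+5)+|P|.
\]
Together with $nK\le F(w)\le2nK$, these inequalities give (iv).
\end{proof}

\subsection{Spreading Cheap Chores}

Fix a feasible $w$ and a partition from Lemma~\ref{lem:balance}. In this subsection, assume $\lambda\ge\delta K$. Then $\delta\lambda\ge8$, so
\begin{equation}\label{eq:level}
\lambda\le p(S_i)\le(1+\delta)\lambda\qquad\text{for all }i.
\end{equation}
Call a chore \emph{fine} if $p_e\le2^{-H}$.

\begin{lemma}[Spreading]\label{lem:spread}
Let $D\subseteq N$ satisfy $1\le|D|\le n/2^H$, and let $T$ be the set of fine chores in $\bigcup_{i\in D}S_i$. We can find in polynomial time either an improvement, or a partition of $T$ into sets $(I_i)_{i\notin D}$ and $Z$ such that
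\[
a_i(I_i)\le2\delta\lambda\quad\text{for all }i\notin D,\qquad\text{and}\qquad p(Z)<\delta^2\lambda|D|.
\]
\end{lemma}

\begin{proof}
Start with empty sets $I_i$. An agent $i\notin D$ is \emph{open} while $a_i(I_i)<\delta\lambda$, and \emph{closed} afterwards. Run phases $h=0,1,\dots,H$. In phase $h$, as long as some open agent $i$ and some unassigned chore $e\in T$ satisfy $a_i(e)\le2^hp_e$, add $e$ to $I_i$. Let $Z$ be the set of chores left at the end.

Each added chore has $a_i(e)\le2^H2^{-H}=1\le\delta\lambda$. Hence $a_i(I_i)\le2\delta\lambda$. It remains to find an improvement when $p(Z)\ge\delta^2\lambda|D|$.

\medskip\noindent\emph{Few agents close early.}
For a closed agent $i$, let $h_i$ be the phase in which she closed. Then $p(I_i)\ge2^{-h_i}\delta\lambda$. By~\eqref{eq:level} we have $p(T)\le2\lambda|D|$, so
\begin{equation}\label{eq:harmonic}
\sum_{i\text{ closed}}2^{-h_i}\le\frac{2|D|}{\delta}.
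\end{equation}
Moreover, every $e\in Z$ satisfies $a_i(e)\ge2^{h_i-1}p_e$. For $h_i=0$ this is trivial. For $h_i\ge1$ it holds because $i$ was still open at the end of phase $h_i-1$.

\medskip\noindent\emph{Raising the price of $Z$.}
For $h\in\{1,\dots,H\}$, define
\[
y_i^{(h)}=\begin{cases}
2^h&\text{if }i\in D,\\
2^{h+1-h_i}&\text{if $i$ is closed and }h_i\le h,\\
1&\text{otherwise.}
\end{cases}
\]
Then $y_i^{(h)}a_i(e)\ge2^hp_e$ for every $e\in Z$ and every $i\in N$. In the first case this follows from $a_i(e)\ge p_e$, and in the second from the bound just proved. In the third case, $i$ was open at the end of phase $h$, while $e$ was unassigned. No price decreases under $y^{(h)}$, and $2^hp_e\le1$ for fine chores. Therefore
\begin{equation}\label{eq:gain}
F(y^{(h)}w)\ge nK+(2^h-1)\,p(Z)\ge nK+2^{h-1}p(Z).
\end{equation}

\medskip\noindent\emph{Choosing the scale.}
Let
\[
C_h=\log_2\prod_iy_i^{(h)}=h|D|+\sum_{i\text{ closed},\ h_i\le h}(h+1-h_i).
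\]
We have $\sum_{h\ge1}h2^{-h}=2$ and $\sum_{j\ge0}(j+1)2^{-j}=4$. With~\eqref{eq:harmonic}, this gives
\[
\sum_{h=1}^H2^{-h}C_h\le2|D|+4\sum_{i\text{ closed}}2^{-h_i}\le\frac{10|D|}{\delta}.
\]
Since $H=40\delta^{-4}$, some $h\in\{1,\dots,H\}$ satisfies
\begin{equation}\label{eq:cost}
1\le C_h\le2^{h}\delta^3|D|/4.
\end{equation}

Now suppose $p(Z)\ge\delta^2\lambda|D|$, so that $p(Z)\ge\delta^3K|D|$. By~\eqref{eq:gain} and~\eqref{eq:cost}, we may apply Lemma~\ref{lem:rescale} with $y=y^{(h)}$ and $\Delta=2KC_h$. The number $u=\Delta/(nK)=2C_h/n$ is at most $1$, because $2^h|D|\le n$. Since $1+u\ge2^u$ on $[0,1]$, the product of the weights is multiplied by at most
\[
2^{-nu}\,2^{C_h}=2^{-C_h}\le1/2.
\]
This is an improvement.
\end{proof}

\subsection{The Allocation Algorithm}

We now describe one round of the algorithm. It starts from a feasible $w$. If Lemma~\ref{lem:balance} or Lemma~\ref{lem:spread} returns an improvement, the round stops and returns it. Otherwise the round outputs an allocation.

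First apply Lemma~\ref{lem:balance} to obtain $S_1,\dots,S_n,P$ and $\lambda$.

\paragraph{The case $\lambda<\delta K$.}
Divide $P$ into bundles $B_1,\dots,B_n$ whose sizes differ by at most one. Put $R_i=S_i$ and apply Lemma~\ref{lem:swap}.

\paragraph{The case $\lambda\ge\delta K$.}
We proceed in three phases. Let $k_1=16K2^H$.

\medskip\noindent\textbf{Phase 1: Choose the hosts.}
We select a set $D$ of donors, a set $Y\subseteq D$ of hosts, and a partition $(P_i)_{i\in N}$ of $P$. After applying Lemma~\ref{lem:spread} to $D$, we write $Z_i=Z\cap S_i$.
\begin{enumerate}[label=(\alph*)]
\item Suppose $p(P)\ge\lambda$, and put $r=\lceil|P|/k_1\rceil$. Let $D$ be any set of $2r$ agents and apply Lemma~\ref{lem:spread}. Let $Y$ consist of $r$ donors with the smallest values $p(Z_i)$. Divide $P$ into sets $(P_i)_{i\in Y}$ whose sizes differ by at most one. Put $P_i=\emptyset$ for $i\notin Y$.
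\item Suppose $p(P)<\lambda$. Put each $e\in P$ into $P_i$ for some agent $i$ with $a_i(e)=p_e$. Let $Y=D=\{i:p(P_i)>\delta\lambda\}$. If $D\ne\emptyset$, apply Lemma~\ref{lem:spread}.
\end{enumerate}
Set $I_i=\emptyset$ whenever it has not been defined. Delete from the sets $I_i$ all chores that came from donors outside $Y$.

\medskip\noindent\textbf{Phase 2: Form the bundles.}
For each host $j$, let $U_j$ consist of $P_j$ and the chores of $S_j$ that are not fine.
\begin{itemize}
\item If $p(U_j)\ge\lambda$, put $B_j=U_j$ and $R_j=Z_j$.
\item Otherwise put $B_j=U_j\cup Z_j$ and $R_j=\emptyset$. While $p(B_j)<\lambda$, move a chore of $S_j$ from one of the sets $I_i$ back into $B_j$.
\end{itemize}
Afterwards, for each $i\notin Y$, put $B_i=S_i\cup P_i\cup I_i$ and $R_i=\emptyset$.

\medskip\noindent\textbf{Phase 3: Complete the allocation.}
Apply Lemma~\ref{lem:swap}.

\subsection{Correctness of the Algorithm}

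\begin{lemma}[Hosts]\label{lem:hosts}
In Phase~1, Lemma~\ref{lem:spread} is applicable. If it returns no improvement, then:
\begin{enumerate}[label=\textup{(\arabic*)},nosep]
\item $a_i(P_i)\le\delta\lambda$ for every $i\notin Y$;
\item $|P_j|\le k_1$ and $p(Z_j)\le\delta\lambda$ for every $j\in Y$;
\item every $j\in Y$ satisfies $p(P_j)\ge\lambda$ or $a_j(P_j)=p(P_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider case (a). By Lemma~\ref{lem:balance}(iv) and~\eqref{eq:large},
\[
2\le2r\le2+\frac{8nK}{k_1}=2+\frac{n}{2^{H+1}}\le\frac n{2^H}.
\]
So Lemma~\ref{lem:spread} applies. By the choice of $Y$, each host has $p(Z_j)\le p(Z)/r<2\delta^2\lambda\le\delta\lambda$. Clearly $|P_j|\le k_1$, and (1) is trivial. If $r=1$, the single host has $p(P_j)=p(P)\ge\lambda$. If $r\ge2$, then $|P|>rk_1/2$, so each host receives at least $k_1/2$ chores. By Lemma~\ref{lem:balance}(iii) and (iv), $p(P_j)\ge k_1/4\ge4K\ge\lambda$.

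In case (b), $|D|<1/\delta\le n/2^H$, so Lemma~\ref{lem:spread} applies when $D\neq\emptyset$. It gives $p(Z)<\delta^2\lambda|D|<\delta\lambda$. Also $|P|\le2p(P)<2\lambda\le k_1$. Every agent has $a_i(P_i)=p(P_i)$, which gives (1) and (3).
\end{proof}

\begin{proposition}\label{prop:round}
Under~\eqref{eq:large}, a round takes polynomial time and returns an improvement or a $(1+\eps,k)$-EF allocation.
\end{proposition}

\begin{proof}
Suppose no improvement is found. We check the hypotheses of Lemma~\ref{lem:swap}.

\medskip\noindent\textbf{Case 1: $\lambda<\delta K$.}
Since $\delta K\ge5$, we have $\lambda+5\le2\delta K$. Lemma~\ref{lem:balance}(iv) gives $nK/2\le|P|\le4nK$. So each $B_j$ has between $K/2$ and $4K\le k$ chores, and $p(B_j)\ge K/4$. We may therefore take $L_i=K/(4w_i)$. Moreover,
\[
a_i(R_i)\le(1+\delta)(\lambda+5)\le3\delta K\le\eps K/4.
\]
Thus every agent satisfies (B).

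\medskip\noindent\textbf{Case 2: $\lambda\ge\delta K$.}
By construction the sets $B_i$ and $R_i$ partition $M$. The loop in Phase~2 can always continue until $p(B_j)\ge\lambda$, because $p(S_j)\ge\lambda$. Every agent outside $Y$ keeps all of $S_i$. So every $B_j$ has price at least $\lambda$, and we may take $L_i=\lambda/w_i$. There are three kinds of agents.

An agent $i\notin Y$ satisfies (A). Indeed, by Lemma~\ref{lem:balance}(ii), \eqref{eq:level}, Lemma~\ref{lem:hosts}(1) and Lemma~\ref{lem:spread},
\[
a_i(B_i)\le(1+\delta)^2\lambda+\delta\lambda+2\delta\lambda\le(1+6\delta)\lambda\le(1+\eps)\lambda.
\]

A host $j$ with $p(U_j)\ge\lambda$ satisfies (B). At most $2^Hp(S_j)\le8K2^H$ chores of $S_j$ are not fine. Hence $|B_j|\le k_1+8K2^H=k$. Also $a_j(R_j)\le(1+\delta)\delta\lambda\le\eps\lambda$.

A host $j$ with $p(U_j)<\lambda$ satisfies (A). Here $p(P_j)<\lambda$, so $a_j(P_j)=p(P_j)$ by Lemma~\ref{lem:hosts}(3). Her bundle starts at price below $\lambda+\delta\lambda$. A chore is moved back only while the price is below $\lambda$, and each such chore has price at most $1\le\delta\lambda$. Therefore $p(B_j)\le(1+\delta)\lambda$, and $a_j(B_j)\le(1+\delta)^2\lambda\le(1+\eps)\lambda$.

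Each round solves a linear program and a flow problem, and runs $H+1$ greedy phases. All constants in~\eqref{eq:param} have bit length polynomial in $1/\eps$. So the running time is polynomial.
\end{proof}

\subsection{Extension to General Instances}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<2^H/\delta$, apply Theorem~\ref{thm:types} with $t=n$ and $\ell=1/\delta$. This suffices because $n/\delta\le k$ and $\delta\le\eps$.

If $|M^+|\le nk$, divide $M^+$ into bundles $B_i$ of at most $k$ chores each. Put every other chore into $R_i$ for some agent $i$ to whom it costs zero. Then Lemma~\ref{lem:swap} applies with $L_i=0$.

Otherwise~\eqref{eq:large} holds. The weights $w_i^0=1/\min_{e\in M^+}c_i(e)$ are feasible, since $F(w^0)=|M^+|>nK$. Starting from $w^0$, repeat rounds until one outputs an allocation. By Proposition~\ref{prop:round}, it remains to bound the number of rounds and the size of the weights.

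Every feasible $w$ satisfies $nK\le F(w)\le w_ic_i(M)$. Hence $w_i\ge b_i:=nK/c_i(M)$. After each improvement, round each $w_i$ up to an integer multiple of $\kappa b_i/(4n)$. This preserves feasibility and multiplies the product of the weights by at most $(1+\kappa/(4n))^n\le1+\kappa/2$. So each unsuccessful round multiplies the product by at most
\[
\frac{1+\kappa/2}{1+\kappa}\le1-\frac\kappa4.
\]
Let $\Gamma=\prod_i(w_i^0/b_i)$. There are at most $(4/\kappa)\ln\Gamma$ unsuccessful rounds, and at the start of every round $1\le w_i/b_i\le\Gamma$. Both $\ln\Gamma$ and $1/\kappa$ are polynomial in the input size and $1/\eps$. So the number of rounds and the bit lengths of the weights are polynomial as well. For real costs, the same argument proves termination, and hence existence.
\end{proof}

\section{Conclusion and Open Problems}

For additive chores and any number of agents, envy can be reduced to a factor $1+\eps$ for everyone who receives more than a constant number of chores, and this takes polynomial time. Let $\alpha_k$ be the infimum of the factors $\alpha$ such that $(\alpha,k)$-EF allocations always exist. As $k\to\infty$, our results give
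\[
1+\frac1k\le\alpha_k\le1+O\bigl((\log k)^{-1/4}\bigr).
\]
The upper bound also applies to EF$k$X. The lower bound has the right order for a bounded number of agent types.

Three questions remain. Is $\alpha_k=1+1/k$ for every $k$? Does exact EF$k$X exist for some constant $k$? Finally, can our guarantee be combined with EF1 or with constant-factor EFX for the agents who receive few chores?

\section*{Declaration of the Use of AI Tools}

This paper was written by an AI system. Its proofs use no computer search. Theorem~\ref{thm:lower} cites a computer-verified instance from~\cite{BLLLT}.

\begin{thebibliography}{99}\small

\bibitem{ARS} H.~Akrami, R.~Rezvan, and M.~Seddighin. An EF2X allocation protocol for restricted additive valuations. In \emph{IJCAI}, 2022.

\bibitem{AKMV} G.~Amanatidis, A.~Korfiati, S.~Matiatos, and A.~A.~Voudouris. The more you get, the less it counts: Improved EFkX with EF1 via penalized Nash welfare. arXiv:2612.02868, 2026.

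\bibitem{BLLLT} X.~Bei, Z.~Lin, S.~Liu, R.~Luan, and B.~Tao. Non-existence of PMMS allocations and a $4/3$-PMMS guarantee for additive chores. arXiv:2609.10493, 2026.

\bibitem{BSV} U.~Bhaskar, A.~R.~Sricharan, and R.~Vaish. On approximate envy-freeness for indivisible chores and mixed resources. In \emph{APPROX/RANDOM}, 2021.

\bibitem{BMSY} A.~Bogomolnaia, H.~Moulin, F.~Sandomirskiy, and E.~Yanovskaya. Competitive division of a mixed manna. \emph{Econometrica}, 85(6), 2017.

\bibitem{BCM} S.~Boodaghians, B.~R.~Chaudhury, and R.~Mehta. Polynomial time algorithms to find an approximate competitive equilibrium for chores. In \emph{SODA}, 2022.

\bibitem{BCKM} E.~Budish, Y.-K.~Che, F.~Kojima, and P.~Milgrom. Designing random allocation mechanisms: Theory and applications. \emph{American Economic Review}, 103(2), 2013.

\bibitem{CKMPSW} I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D.~Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

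\bibitem{CKMN} B.~R.~Chaudhury, C.~Kroer, R.~Mehta, and T.~Nan. Competitive equilibrium for chores: From dual Eisenberg--Gale to a fast, greedy, LP-based algorithm. In \emph{EC}, 2024.

\bibitem{FK} A.~Filos-Ratsikas et al. Approximate envy-free allocations up to any $k$ goods. 2026.

\bibitem{GM} J.~Garg and A.~Murhekar. Existence of 2-EFX allocations of chores. In \emph{AAAI}, 2026.

\bibitem{GMQ} J.~Garg, A.~Murhekar, and J.~Qin. Constant-factor EFX exists for chores. In \emph{STOC}, 2025.

\bibitem{HT} W.~He and B.~Tao. EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872, 2026.

\bibitem{Mahara} R.~Mahara. Existence of fair and efficient allocation of indivisible chores. In \emph{SODA}, 2026.

\bibitem{Murhekar} A.~Murhekar. A polynomial-time algorithm for constant-factor EFX allocations of chores. arXiv:2611.21387, 2026.

\bibitem{QFLLC} G.~Qin, Q.~Fang, M.~Li, W.~Liu, and X.~Chen. Polynomial-time approximate EFX for chores via flow and matching. arXiv:2611.07468, 2026.

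\bibitem{SCD} A.~Sun, B.~Chen, and X.~V.~Doan. Fairness criteria for allocating indivisible chores: Connections and efficiencies. \emph{Autonomous Agents and Multi-Agent Systems}, 37, 2023.

\bibitem{ZW} S.~Zhou and X.~Wu. Approximately EFX allocations for indivisible chores. \emph{Artificial Intelligence}, 326, 2024.

\end{thebibliography}

\end{document}
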